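# A short proof of the Hähnle–Klee–Pilaud theorem, with a linear bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hähnle, Klee and Pilaud proved that the boundary complex Δ(a,b) of a certain simplicial (a+b)-polytope is not weakly k-decomposable when min(a,b) ≥ (k+3)²/4. We prove this by one short induction, without their corank functions or their extremal lemma on set systems. The induction needs only min(a,b) ≥ 2k+2. This linear bound is optimal for these complexes up to a factor of two.

## 1. Known and new results

The *deletion* of a face τ from a simplicial complex Δ is Δ − τ = {F ∈ Δ : τ ⊄ F}. Following Provan and Billera [3], Δ is *weakly k-decomposable* if there is a sequence

$$\Delta=\Delta_0,\ \Delta_1,\ \dots,\ \Delta_t,\qquad \Delta_i=\Delta_{i-1}-\tau_i,$$

of pure complexes of the same dimension, in which Δ_t is a simplex and each *shedding face* τ_i ∈ Δ_{i−1} has at most k+1 vertices. For fixed k, Provan and Billera showed that such a complex has facet-ridge diameter polynomial in its number of vertices. This suggested an approach to the polynomial Hirsch conjecture.

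Let a,b ≥ 1 and n = a+b+1. Let P(a,b) be the transportation polytope of nonnegative 2×n matrices with row sums 2a+1 and 2b+1 and all column sums 2. Let Δ(a,b) be the boundary complex of its polar.

De Loera and Klee [1] found in this family the first simplicial polytopes that are not weakly 0-decomposable. Hähnle, Klee and Pilaud then treated every k.

**Theorem A** (the main theorem of [2]). *If min(a,b) ≥ ((k+3)/2)², then Δ(a,b) is not weakly k-decomposable.*

See Santos [4, §4.4] for a survey. To my knowledge, neither the bound nor the proof in [2] has been improved. We give a simpler proof of a stronger statement.

**Theorem 1.** *Let k ≥ 0. If min(a,b) ≥ 2k+2, then Δ(a,b) is not weakly k-decomposable.*

Theorem 1 contains Theorem A for every k, because

$$\Big(\frac{k+3}{2}\Big)^2-(2k+2)=\Big(\frac{k-1}{2}\Big)^2\ge 0 .$$

Taking a = ⌊d/2⌋ and b = ⌈d/2⌉ gives the following consequence. The examples provided by Theorem A have dimension at least (k+3)²/2.

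**Corollary 2.** *For every d ≥ 4k+4 there is a simplicial d-polytope with 2d+2 vertices whose boundary complex is not weakly k-decomposable.*

Section 2 recalls the faces of Δ(a,b), and Section 3 proves Theorem 1. Section 4 compares the proof with that of [2]. Section 5, which is not needed for Theorem 1, shows that the linear order cannot be improved. No result of [1–4] is used in the proofs.

## 2. The faces of Δ(a,b)

The following description is known [1, 2]; we derive it for completeness. Keeping only the first row of each matrix identifies P(a,b) with

$$\{p\in[0,2]^n : p_1+\dots+p_n=2a+1\},$$

a slice of a cube, of dimension a+b. The slicing hyperplane contains no vertex of the cube, so the vertices of the slice are the points where it crosses edges of the cube. These are the points with a coordinates equal to 2, b coordinates equal to 0, and one coordinate equal to 1. Exactly a+b of the defining inequalities are tight at each of them. Hence the slice is simple and its polar is simplicial.

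Write u_j and v_j for the vertices of the polar that correspond to the facets p_j = 0 and p_j = 2. We call j their *index*, and we call U = {u_1,…,u_n} and V = {v_1,…,v_n} the two *colours*. Then:

> The faces of Δ(a,b) are the subsets of U ∪ V with at most a vertices in V, at most b vertices in U, and no repeated index. Each facet has exactly a vertices in V and uses every index but one.

Exchanging the colours exchanges the roles of a and b.

## 3. Proof of Theorem 1

Let a,b ≥ 2k+2. Suppose that Δ = Δ(a,b) is weakly k-decomposable, with Δ_i and τ_i as in Section 1. Thus Δ_i consists of the faces of Δ that contain none of τ_1,…,τ_i.

Write F+w for F ∪ {w}. Say that a vertex w is *blocked at F in Δ_i* if F ∈ Δ_i and F+w ∈ Δ ∖ Δ_i.

**Claim.** *In each Δ_i, at most one vertex of each colour is blocked at any given face.*

The Claim gives the desired contradiction. Indeed, the simplex Δ_t omits a+1 ≥ 2 vertices of U, and all of them are blocked at the empty face.

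*Proof of the Claim.* We use induction on i. Nothing is blocked in Δ_0. Assume the Claim for Δ_{i−1}, and suppose that it fails for Δ_i. By symmetry, we may assume that two distinct vertices u_x and u_y are blocked at a face F in Δ_i. In particular, F uses neither of the indices x and y.

**Shrink F.** Each of F+u_x and F+u_y contains one of τ_1,…,τ_i, while F contains none. Choose such a shedding face in each of the two sets; each has at most k vertices in F. Discard all other vertices of F. Then u_x and u_y are still blocked at F, and now |F| ≤ 2k.

By the induction hypothesis, F+u_x or F+u_y lies in Δ_{i−1}. That face contains τ_i and F does not, so τ_i contains u_x or u_y.

**Grow F.** Starting from F, add vertices of V ∖ {v_x, v_y} one at a time, staying in Δ_{i−1}, until the face has a vertices in V. To see that this is possible, note that while the face has fewer than a vertices in V, it uses at most

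$$(a-1)+2k\ \le\ a+b-3\ =\ n-4$$

indices. So there are two unused indices other than x and y. Either of the two corresponding vertices of V can be added in Δ, and by the induction hypothesis at most one of them is blocked in Δ_{i−1}.

Call the resulting face G. It contains neither u_x nor u_y, so it does not contain τ_i. Hence G ∈ Δ_i.

**Use purity.** Since Δ_i is pure of the same dimension as Δ, the face G lies in a facet H of Δ that belongs to Δ_i. This facet uses every index but one, so it uses x or y. It contains neither v_x nor v_y, because G already supplies its a vertices in V. Therefore H contains F+u_x or F+u_y. Neither of these is in Δ_i, a contradiction.

This proves the Claim and Theorem 1. ∎

## 4. Comparison with the earlier proof

The proof in [2] tracks the corank of sets S of one colour, that is, the least number of vertices one must remove from S to obtain a face of Δ_i. It stops when a set in a prescribed size range first reaches corank two, and it must then replace this set by a small one. For this it proves an extremal lemma: a family of sets of size at most k+1 with empty intersection has a subfamily with empty intersection whose union has at most ((k+3)/2)² elements. That lemma is tight [2], and it is the source of the quadratic bound.

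Our proof keeps two ideas from [2]: examining the first failure, and contradicting purity at a face with a vertices in V. For k = 0, the observation that removing two vertices of one colour destroys purity is due to De Loera and Klee [1].

The new ingredient is the Claim, which forbids two missing vertices of one colour in *every link*. A failure of the Claim is witnessed by just two shedding faces, so the extremal lemma is replaced by the count k+k = 2k. The Claim for one colour also supplies exactly the greedy step needed for the other. As a result, the corank functions, the lemma listing their properties, and the distinction between one-coloured and two-coloured shedding faces are all unnecessary.

## 5. The linear order is optimal

**Proposition 3.** *For a,b ≥ 1, the complex Δ(a,b) is weakly (min(a,b) − 1)-decomposable.*

*Proof.* Use the description of the faces in Section 2 to define Δ(0,b) as well. By symmetry, it suffices to show that Δ(a,b) has a shedding sequence whose faces have at most max(a,1) vertices. We use induction on a. The complex Δ(0,b) is the boundary of a b-simplex, and deleting one vertex leaves a simplex of the same dimension.

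Let a ≥ 1 and Δ = Δ(a,b). First delete u_n. Then delete the a-element subsets of V ∖ {v_n}, one at a time in any order. We check that each resulting complex is pure of dimension a+b−1.

The subcomplex C = {F : F+v_n ∈ Δ} is pure of this dimension, and none of the deletions affects it. A surviving face F outside C does not contain u_n. So A = F ∩ V must be an a-element subset of V ∖ {v_n} that has not yet been deleted. Then F lies in the facet

$$A\cup\{u_j : j<n,\ v_j\notin A\},$$

which also survives. This proves purity, and it shows that the last of these deletions leaves exactly C.

Finally, C is the cone with apex v_n over Δ(a−1,b). A shedding sequence for a complex is also one for its cone, so the induction hypothesis completes the sequence. ∎

Let m = min(a,b). By Theorem 1 and Proposition 3, the least k for which Δ(a,b) is weakly k-decomposable satisfies

$$\lfloor m/2\rfloor\ \le\ k\ \le\ m-1 .$$

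We do not determine its exact value in general.
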